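\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\AC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}

\title{Moderate Dimension Reduction for $k$-Center via the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Johnson-Lindenstrauss (JL) Lemma maps $n$ Euclidean points to $O(\log n)$ dimensions with little distortion. Jiang, Krauthgamer and Sapir (SoCG 2024) showed that if the aim is only to preserve the $k$-center value within factor $O(\alpha)$, then $O(\frac{\log n}{\alpha^2}+\log k)$ dimensions are enough. They extended this to outliers and, with $\alpha$ in place of $\alpha^2$, to arbitrary assignment constraints. Each of the three cases has its own argument.

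We derive all three from one inequality: a Gaussian map to $O(\log k)$ dimensions shrinks no distance by more than a constant factor, up to an additive error proportional to the $k$-center value \emph{of the image}. Its proof applies the pigeonhole principle to $k^2+1$ random subsets of the rows, and the only probabilistic input is the moment generating function of the $\chi^2$ distribution. The same argument improves the dimension for assignment constraints, including capacities and fairness, to $O(\frac{\log n}{\alpha^2}+\log k)$.
\end{abstract}

\section{Introduction}

Random linear maps have been a standard way to reduce dimension since the work of Johnson and Lindenstrauss~\cite{JL84}. To keep all distances among $n$ points within a fixed factor $1+\epsilon$, dimension $O(\log n)$ is sufficient, and in general also necessary~\cite{LN17}. A specific objective can be much cheaper to preserve. The dimension need not depend on $n$ at all for $k$-means and $k$-median~\cite{MMR19} or for max-cut~\cite{CJK23}, and recent work gives bounds in terms of the doubling dimension for clustering with discrete centers~\cite{JKSSY26} and for min-sum clustering~\cite{DK26}.

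In $k$-center, one is given an $n$-point set $P\subset\R^d$ and must cover it by $k$ Euclidean balls of the least possible common radius. Here a Gaussian map to $o(\log n)$ dimensions cannot guarantee a constant factor, even for $k=1$. Jiang, Krauthgamer and Sapir~\cite{JKS24} therefore introduced \emph{moderate dimension reduction}, which trades a factor $O(\alpha)$ in the objective for a factor $\poly(\alpha)$ in the dimension. They established this tradeoff for $k$-center and for its variants with outliers~\cite{CKMN01}, capacities~\cite{BKP93} and fairness constraints~\cite{CKLV17}. We give a simpler proof of their main theorem, which treats all the variants at once.

\subsection{Main Results}

We use the problem definitions of~\cite{JKS24}. A \emph{$k$-partition} $\PP=(P_1,\ldots,P_k)$ splits $P$ into $k$ clusters, possibly empty. Its cost, $\cost(\PP)$, is the largest radius of a cluster, where the radius of a set is that of its smallest enclosing ball. For a linear map $G$, we regard $G(P)$ as a multiset indexed by $P$, so that $\PP$ corresponds to the partition $G(\PP)=(G(P_1),\ldots,G(P_k))$ of $G(P)$.

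An \emph{assignment constraint} $\AC$ is an arbitrary nonempty family of $k$-partitions, which are called feasible, and
\[
  \opt_\AC(P)=\min_{\PP\in\AC}\cost(\PP),
  \qquad
  \opt_\AC(G(P))=\min_{\PP\in\AC}\cost(G(\PP)).
\]
Capacities and fairness are constraints of this kind. When every partition is feasible we get ordinary, or \emph{vanilla}, $k$-center, whose value is denoted $\opt_{vanilla}$. In the variant \emph{with $z$ outliers}, up to $z$ points may be left uncovered. A feasible solution is \emph{$\beta$-approximate} if its cost is at most $\beta$ times the optimal value. Throughout, $\|\cdot\|$ is the Euclidean norm and $D=\min(d,\ln n)$.

\begin{theorem}[Main Result]\label{thm:main}
Let $\alpha\ge1$, $0<\delta\le\frac12$ and $d,k,n\ge1$. There is a random linear map $G':\R^d\to\R^t$ with $t=O(\frac{D}{\alpha^2}+\log\frac{k}{\delta})$ such that for each $n$-point set $P\subset\R^d$, with probability at least $1-\delta$, the following hold for all assignment constraints $\AC$ simultaneously:
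\begin{itemize}
\item $\opt_\AC(P)\le\opt_\AC(G'(P))\le240\alpha\cdot\opt_\AC(P)$, and
\item every $\beta$-approximate solution for $G'(P)$, given as a partition or using centers from the dataset, is a $240\alpha\beta$-approximate solution for $P$.
\end{itemize}
This includes vanilla $k$-center. The same holds for $k$-center with $z$ outliers, with $k+z$ in place of $k$ in the bound on $t$.
\end{theorem}

As in~\cite{JKS24}, the map is a scaled matrix of iid Gaussians. Table~\ref{tab:bounds} compares the bounds. The first two rows agree up to constant factors. In the third row we gain a factor $\alpha$ in the leading term, which now matches the lower bound $\Omega(\frac{D}{\alpha^2}+\frac{\log k}{\log\alpha})$ given in~\cite{JKS24} for Gaussian matrices.

\begin{table}[ht]
\centering
\caption{Target dimension for approximation $O(\alpha)$ with constant success probability.}
\label{tab:bounds}
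\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
$k$-center variant & \cite{JKS24} & Theorem~\ref{thm:main}\\
\hline\hline
vanilla & $O(\frac{D}{\alpha^2}+\log k)$ & $O(\frac{D}{\alpha^2}+\log k)$\\
\hline
with $z$ outliers & $O(\frac{D}{\alpha^2}+\log(kz))$ & $O(\frac{D}{\alpha^2}+\log(k+z))$\\
\hline
all assignment constraints & $O(\frac{D}{\alpha}+\log k)$ & $O(\frac{D}{\alpha^2}+\log k)$\\
\hline
\end{tabular}
\end{table}

\subsection{Application: Dynamic Geometric Streams}

The streaming algorithms of~\cite{JKS24} apply the random map to each inserted or deleted point, and pass the result to a routine whose space is exponential in $t$. Substituting our value of $t$ lowers the factor $n^{1/\alpha}$ in their space bounds for capacitated and fair $k$-center to $n^{1/\alpha^2}$. This consequence relies on their algorithms, and nothing below depends on it.

\section{Technical Overview}

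It is routine to show that $G$ stretches distances in $P$ by at most $O(\alpha)$. The difficulty is contraction. When $t\ll\log n$, many pairs of points can nearly collide, and one must show that this does not create a much cheaper clustering.

\subparagraph*{The Earlier Proof.}
For the vanilla problem, \cite{JKS24} apply the JL Lemma to a small \emph{witness}, a subset of $P$ with nearly the same optimal value, obtained from Gonzalez's algorithm~\cite{Gon85}. For outliers they build a second witness by $z+1$ rounds of peeling, following~\cite{AHY08,AAIMV13}. For assignment constraints they have no witness. Instead they move every point to its optimal vanilla center, and split into cases according to the ratio $\opt_\AC(P)/\opt_{vanilla}(P)$. The map may stretch these movements by factor $\alpha$, which explains their weaker bound. Finally, they pass from $d$ to $\log n$ using a preliminary JL map and Kirszbraun's extension theorem. The vanilla witness argument is short, and most of the work goes into the variants and into lifting solutions. We use none of these steps, and we know of no other published proof of the theorem.

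\subparagraph*{One Inequality for All Variants.}
We show that if $t$ is a large enough multiple of $\log(k/\delta)$, then with probability at least $1-\delta$,
\begin{equation}\label{eq:key}
  \forall x,y\in P,\qquad
  \tfrac15\|x-y\|\le\|Gx-Gy\|+4\opt_{vanilla}(G(P)).
\end{equation}
The additive error is measured in the image. Every clustering of $G(P)$, under any constraint, costs at least $\opt_{vanilla}(G(P))$, and so it absorbs this error.

\subparagraph*{Choosing on Some Rows and Testing on the Others.}
Here is the idea behind~\eqref{eq:key}. Suppose $G$ nearly annihilates a long vector in $P-P$. Then so does every subset $I$ of its rows, and we can find such a vector $v_I$ by looking at the rows in $I$ alone. The other rows are independent of $v_I$, so they see its true length. Thus $Gv_I$ is small on the coordinates in $I$ and large outside $I$, which means that different random subsets produce images that are far apart. But $G(P-P)$ is covered by $k^2$ balls of radius $2\opt_{vanilla}(G(P))$, so among $k^2+1$ images two lie in the same ball. Hence the radius must be large.

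\subparagraph*{Sources of the Ideas.}
Choosing an object from part of a sample and testing it on the rest is a classical device, used for example in sample compression~\cite{LW86}. Bounds on the length of vectors with a small random image are familiar in convex geometry, where they are stated in terms of the width of the original set; see e.g.~\cite{Men13}. We have not found~\eqref{eq:key} or the argument above in the literature. Preserving the cost of every partition is the form of guarantee proved in~\cite{MMR19} for $k$-means and $k$-median, and the encoding of outliers as an assignment constraint is from~\cite{JKS24}. The $\chi^2$ estimates and the net argument are standard~\cite{DG03,Ver18}.

\section{Moderate Dimension Reduction for All Partitions}

In this section, $P\subset\R^d$ is a fixed set of $n$ points, and $G\in\R^{t\times d}$ has iid $N(0,\frac1t)$ entries. We prove the following statement, from which Theorem~\ref{thm:main} follows by minimizing over feasible partitions.

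\begin{theorem}\label{thm:partitions}
Let $\alpha\ge1$, $0<\delta<1$ and $t\ge\frac{4D}{\alpha^2}+14\ln\frac{4k^4}{\delta}$. With probability at least $1-\delta$,
\begin{itemize}
\item every $k$-partition $\PP$ of $P$ satisfies $\frac1{30}\cost(\PP)\le\cost(G(\PP))\le8\alpha\cost(\PP)$, and
\item every map $c:P\to P$ that takes at most $k$ values satisfies
\[
  \max_{x\in P}\|x-c(x)\|\le25\max_{x\in P}\|Gx-Gc(x)\|.
\]
\end{itemize}
\end{theorem}

For $I\subseteq[t]$, let $G_I$ be the submatrix of $G$ formed by the rows in $I$. For a fixed unit vector $u$, the coordinates of $\sqrt t\,Gu$ are independent standard Gaussians, so the formula for the $\chi^2$ moment generating function gives the following.

\begin{fact}\label{fact:mgf}
For every unit vector $u\in\R^d$, set $I\subseteq[t]$ and $s<\frac12$, we have $\E\,e^{st\|G_Iu\|^2}=(1-2s)^{-|I|/2}$.
\end{fact}

We first bound the contraction of $G$, which is the main step, and then its expansion.

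\begin{lemma}[Contraction]\label{lem:contraction}
Inequality~\eqref{eq:key} holds with probability at least $1-2k^4e^{-t/14}$.
\end{lemma}

\begin{proof}
Let $V=\{x-y:x,y\in P\}$. For $I\subseteq[t]$, let $v_I$ be a vector $v\in V$ that maximizes
\[
  \tfrac15\|v\|-\|G_Iv\|,
\]
with ties broken by a fixed order on $V$. Note that $v_I$ depends only on the rows in $I$.

Draw a list of $k^2+1$ uniformly random subsets of $[t]$, independently of each other and of $G$. We claim that with the stated probability, every two entries $I,J$ of the list satisfy
\begin{equation}\label{eq:test}
  \|G_Jv_I\|\ge\tfrac15\|v_I\|.
\end{equation}
Indeed, write $v_I=\|v_I\|u$ for a unit vector $u$ (a fixed one if $v_I=0$), and let $X=t\|G_{J\setminus I}u\|^2$. If~\eqref{eq:test} fails, then $X<t/25$. Conditioning on $I$, $J$ and $G_I$ fixes $u$ and does not affect the distribution of the rows in $J\setminus I$. Each row belongs to $J\setminus I$ independently with probability $\frac14$, so Fact~\ref{fact:mgf} and Markov's inequality give
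\[
  \E\,e^{-3X/2}=\E\,2^{-|J\setminus I|}=(\tfrac78)^t,
  \qquad
  \Pr[X<t/25]\le e^{3t/50}(\tfrac78)^t\le e^{-t/14}.
\]
A union bound over the $k^2(k^2+1)\le2k^4$ ordered pairs of entries proves the claim.

Assume now that~\eqref{eq:test} holds for all pairs, and let $\rho=\opt_{vanilla}(G(P))$. Since $k$ balls of radius $\rho$ cover $G(P)$, the $k^2$ balls of radius $2\rho$ around the differences of their centers cover $G(V)$. By the pigeonhole principle, the list has two entries $I,J$ for which $Gv_I$ and $Gv_J$ lie in the same ball. Name them so that $\|v_J\|\le\|v_I\|$. Then for every $v\in V$,
\begin{align*}
  \tfrac15\|v\|-\|Gv\|
  &\le\tfrac15\|v_J\|-\|G_Jv_J\|
  &&\text{by $\|Gv\|\ge\|G_Jv\|$ and the choice of $v_J$}\\
  &\le\|G_Jv_I\|-\|G_Jv_J\|
  &&\text{by $\|v_J\|\le\|v_I\|$ and~\eqref{eq:test}}\\
  &\le\|Gv_I-Gv_J\|\le4\rho
  &&\text{by the triangle inequality.}
\end{align*}
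This is~\eqref{eq:key}, an event that depends on $G$ alone.
\end{proof}

\begin{lemma}[Expansion]\label{lem:expansion}
For $\alpha\ge1$, with probability at least $1-e^{2D-\alpha^2t/2}$, all $x,y\in P$ satisfy $\|Gx-Gy\|\le4\alpha\|x-y\|$.
\end{lemma}

\begin{proof}
For a unit vector $u$, Fact~\ref{fact:mgf} with $s=\frac14$ and Markov's inequality give
\[
  \Pr[\|Gu\|>2\alpha]\le2^{t/2}e^{-\alpha^2t}\le e^{-\alpha^2t/2}.
\]
We take a union bound over at most $e^{2D}$ unit vectors. If $D=\ln n$, use the at most $n^2$ vectors $\frac{x-y}{\|x-y\|}$ for distinct $x,y\in P$. If $D=d$, use a maximal $\frac12$-separated subset of the unit sphere. It has at most $5^d\le e^{2d}$ points, because the open balls of radius $\frac14$ around them are disjoint and lie in a ball of radius $\frac54$. Every unit vector is within distance $\frac12$ of this subset, so the operator norm satisfies $\|G\|\le2\alpha+\frac12\|G\|$, that is, $\|G\|\le4\alpha$.
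\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partitions}]
By the choice of $t$, each of the two lemmas fails with probability at most $\delta/2$. Assume that neither fails, and let $\rho=\opt_{vanilla}(G(P))$.

\smallskip\noindent\textbf{Value.}
The diameter of a set lies between its radius and twice its radius. Thus Lemma~\ref{lem:expansion} gives $\cost(G(\PP))\le8\alpha\cost(\PP)$. In the other direction, let $R=\cost(G(\PP))$ and note that $R\ge\rho$. By~\eqref{eq:key}, any two points $x,y$ in the same cluster satisfy $\|x-y\|\le5(2R+4\rho)\le30R$. Hence $\cost(\PP)\le30R$.

\smallskip\noindent\textbf{Solution.}
Let $R=\max_{x\in P}\|Gx-Gc(x)\|$. Again $R\ge\rho$, since $c$ takes at most $k$ values. By~\eqref{eq:key}, every $x\in P$ satisfies $\|x-c(x)\|\le5(R+4\rho)\le25R$.
\end{proof}

\section{Moderate Dimension Reduction for $k$-Center and Its Variants}

In this section, we read off Theorem~\ref{thm:main}. No further probabilistic argument is needed.

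\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the least integer $t$ allowed by Theorem~\ref{thm:partitions}, assume that its conclusions hold, and set $G'=30G$. Scaling does not change approximation ratios, so we may discuss solutions for $G(P)$ instead of $G'(P)$.

\smallskip\noindent\textbf{Assignment Constraints.}
Every $k$-partition satisfies $\cost(\PP)\le\cost(G'(\PP))\le240\alpha\cost(\PP)$. Minimizing over $\PP\in\AC$ gives the bound on the value, for every $\AC$.

A solution is a feasible partition, possibly with a center $c_i\in P$ for each cluster $P_i$, in which case its cost is $\max_i\max_{x\in P_i}\|x-c_i\|$. Its cost for $P$ is at most $30$ times its cost for $G(P)$. This is the first item of Theorem~\ref{thm:partitions} when there are no centers, and otherwise it is the second item with $c(x)=c_i$ for $x\in P_i$. Therefore, a $\beta$-approximate solution for $G(P)$ has cost for $P$ at most
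\begin{equation}\label{eq:lift}
  30\beta\opt_\AC(G(P))\le240\alpha\beta\opt_\AC(P).
\end{equation}

\smallskip\noindent\textbf{Vanilla.}
Let every partition be feasible. If a solution is given only as a set $C\subseteq P$ of at most $k$ centers, let $c(x)\in C$ be the center whose image is nearest to $Gx$. Since $\dist(x,C)\le\|x-c(x)\|$, the bound~\eqref{eq:lift} applies to $C$.

\smallskip\noindent\textbf{Outliers.}
Use $k+z$ clusters, and call a partition feasible if each of its last $z$ clusters has at most one point. These clusters have radius $0$, so $\opt_\AC$ is exactly the value of $k$-center with $z$ outliers. Given centers $C\subseteq P$ and outliers $Z\subseteq P$, let $c(x)=x$ for $x\in Z$, and define $c$ as in the vanilla case elsewhere. This map takes at most $k+z$ values, so~\eqref{eq:lift} applies to $(C,Z)$.
\end{proof}

\begin{remark}[Random signs]
It is suggested in~\cite{JKS24} that the theorem may hold for other JL maps. Our proof uses only the independence of the rows and two exponential moments, so it also covers the matrix of iid signs $\pm1/\sqrt t$ from~\cite{Ach03}. Let $Y$ be a coordinate of $\sqrt t\,Gu$ for a unit vector $u$. From $\E Y^2=1$, $\E Y^4\le3$ and $e^{-a}\le1-a+a^2/2$ for $a\ge0$, we get $\E\,e^{-Y^2/3}\le\frac56$. Hence in Lemma~\ref{lem:contraction}, $\Pr[X<t/25]\le e^{t/75}(\frac{23}{24})^t\le e^{-t/35}$. Also $\E\,e^{sY}\le e^{s^2/2}$, so for an independent standard Gaussian $h$ we have $\E\,e^{Y^2/4}=\E\,e^{hY/\sqrt2}\le\E\,e^{h^2/4}=\sqrt2$, which is all that Lemma~\ref{lem:expansion} needs. Theorem~\ref{thm:partitions} thus holds for this matrix with $35$ in place of $14$.
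\end{remark}

\end{document}
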